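\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\bx}{\mathbf{x}}\newcommand{\by}{\mathbf{y}}
\newcommand{\om}{\omega}\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
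\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Bell inequalities at long range in local quantum physics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we decide whether the vacuum violates Bell inequalities between
regions that are far apart, which is Problem 12 of the list of Open Quantum
Problems. We introduce a quantitative condition resembling the normal extension property of
Okamura and Ozawa, show that it yields local hidden variable models, and verify
it for the massive free scalar field. It follows that two double cones of radius
$R$ satisfy the CHSH inequality exactly once their distance exceeds a universal
multiple of $R$. Moreover, the number of settings needed to violate any Bell
inequality grows at least exponentially with the distance. We then prove two
converse results for every local net with a mass gap in four dimensions. First,
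the vacuum violates some Bell inequality between any two spacelike separated
double cones. Second, at any prescribed distance it violates the CHSH inequality
itself between sufficiently large double cones. Neither violation involves
postselection. Thus the vacuum is Bell nonlocal at every distance, although for
the free field no fixed inequality detects this in regions of fixed size.
\end{abstract}

\section{Introduction}

The purpose of this paper is to determine the range of Bell correlations in the
vacuum state of local quantum physics \cite{Haag}. Two observers in spacelike
separated regions each choose one of several measurements, and no source is
placed between them. The question is whether their statistics admit a local
hidden variable model.

The study of this question began with Summers and Werner \cite{SW}. They proved
that the Clauser--Horne--Shimony--Holt (CHSH) inequality \cite{CHSH} is maximally
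violated between complementary wedges, and that in a massive theory any violation
decays exponentially with the distance. Explicit nearly maximal violations are
still being studied; see, for instance, \cite{DV}. For distant regions, Halvorson
and Clifton \cite{HC} showed that the vacuum is entangled, and Verch and Werner
\cite{VW} showed that it is distillable. Violations at arbitrary distance have
been obtained after conditioning on a rare event, either in a third region by
Landau \cite{Landau}, or in local filters by Reznik, Retzker, and Silman
\cite{RRS}, who used a perturbative detector model (see also \cite{MN}). None of
these results decides whether the unconditioned statistics of a single copy of
the vacuum violate a Bell inequality at large distance. This question appears in
\cite[Section 5.7]{WW} and as Problem 12 of the Open Quantum Problems \cite{OQP},
where the massive free scalar field is proposed as the test case.

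The answer depends on what is kept fixed as the distance grows, and we settle all
three cases. Suppose first that both the regions and the inequality are fixed.
Then the answer is negative. For the free field of mass $m$, consider two double
cones of radius $R$ whose centers are at distance $d\ge1000R$. We prove that all
correlations with at most
\begin{equation}
c\,(d/R)^{1/2}e^{md/8}
\end{equation}
settings per observer have a local model, whatever the number of outcomes
(Theorem \ref{th:free}). Here $c>0$ is a universal constant. If the inequality
may depend on the distance, the answer is affirmative for any two spacelike
separated double cones (Theorem \ref{th:any}). If instead the size of the regions
may depend on the distance, the answer is affirmative for the CHSH inequality
(Theorem \ref{th:chsh}). The last two results hold in every theory with a mass
gap.

The negative result cannot be obtained just by showing that the vacuum is close
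in norm to a product state, since nonlocal states exist arbitrarily near product
states \cite{HC}. Very improbable outcomes have to be controlled as well. Our condition for
this has a parallel in the measurement theory of Okamura and Ozawa \cite{OO}.
They ask when a map that is normal in each of two variables has a jointly normal
extension. For instruments, they show that this normal extension property is
equivalent to a disintegration into strongly measurable families of normal
posterior states \cite[Theorem V.5]{OO}. We consider a similar question for a pair of
local algebras. We write the product state as a Bochner integral of normal
functionals, and we disintegrate the vacuum correlations in the same way. Our
integrands are not positive, but each is dominated by a power of the vacuum
state, and this domination survives integration.

Normal product states for the free field were first constructed by Buchholz
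\cite{Buchholz}, and expansions into product functionals are familiar from
nuclearity \cite{BW,HS}. What we add is the two-sided power bound, which
resembles forward and reverse hypercontractivity \cite{Nelson,Borell}, and the
construction of a local model from it. The two affirmative results use other
tools. The first rests on Razborov's lemma on disjointness \cite{Razborov} and on
a matrix exploited in \cite{deWolf,FMPTW}. That communication lower bounds give
Bell inequalities tolerating very inefficient detectors was found by Massar
\cite{Massar}; for disjointness see \cite{LLNRS}. Superoscillating test
functions, which we need to realize this matrix locally, were applied to vacuum
correlations in \cite{RRS}. The second realizes the argument of Hardy
\cite{Hardy} and Eberhard \cite{Eberhard} by means of Borchers' theorem
\cite{Borchers} and creation operators of Haag--Ruelle type \cite{Haag}.

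Section \ref{se:pre} fixes the assumptions and quotes the results that we use. In
section \ref{se:local}, we define the H\"older normal extension property and
derive local models from it. In section \ref{se:free}, this property is proved
for the free field. Section \ref{se:any} treats arbitrary double cones in a
massive theory, and section \ref{se:chsh} treats the CHSH inequality at a
prescribed distance.

\section{Preliminaries}\label{se:pre}

Inner products are linear in the second variable. An effect is an operator $E$
with $0\le E\le1$. The letters $c,C$ denote positive constants that may change
from line to line. We write $p\cdot x=p^0x^0-\mathbf p\cdot\bx$ on
four-dimensional Minkowski space.

\begin{definition}[Massive nets]
A massive net assigns to each double cone $\cO$ a von Neumann algebra $\cA(\cO)$
on a Hilbert space $\cH$, subject to the following conditions.

(i) The assignment preserves inclusions, and algebras of spacelike separated
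double cones commute.

(ii) A strongly continuous unitary representation $U(x)=e^{iP\cdot x}$ of $\R^4$
satisfies $U(x)\cA(\cO)U(-x)=\cA(\cO+x)$.

(iii) The spectrum of $P$ lies in $\{0\}\cup\{p\mid p^0>0,\ p\cdot p\ge m^2\}$
for some $m>0$, and the invariant vectors are the multiples of a unit vector
$\Om$.

(iv) $\Om$ is cyclic for $\bigcup_\cO\cA(\cO)$, and $\cA(\cO)\Om\ne\C\Om$ for
every $\cO$.
\end{definition}

The free scalar field of mass $m>0$ is an example. We write
$\om=\ip{\Om,\cdot\,\Om}$ for the vacuum state and $\Pi$ for the spectral measure
of $P$. For a Schwartz function $f(p)=\int g(x)e^{ip\cdot x}dx$ and a bounded
operator $a$, we put $a[f]=\int g(x)U(x)aU(-x)\,dx$. Then
\begin{equation}\label{eq:smear}
a[f]\Om=f(P)a\Om,\qquad \ip{\Om,a[f]\psi}=\ip{a^*\Om,f(-P)\psi},\qquad
\|a[f]\|\le C\|a\|\,\|f\|_{H^3},
\end{equation}
where $H^3$ is the Sobolev space. The operator $a[f]$ transfers only momenta in
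the support of $f$. That is, if $\Delta$ is compact, $\Delta'$ is closed, and $f$
vanishes near $\Delta'-\Delta$, then
\begin{equation}\label{eq:transfer}
\Pi(\Delta')\,a[f]\,\Pi(\Delta)=0 .
\end{equation}

\begin{theorem}[Cluster theorem, see \cite{Fredenhagen}]\label{th:cluster}
In a massive net, if $a\in\cA(\cO)$ and $\om(a)=0$, then
$\ip{a\Om,U(0,\bx)a\Om}$ decays exponentially as $|\bx|\to\infty$.
\end{theorem}

\begin{theorem}[Borchers \cite{Borchers}]\label{th:borchers}
Let $\Om$ be cyclic and separating for a von Neumann algebra $\cM$, with modular
objects $\Delta,J$. Let $T(s)=e^{isH}$, where $H\ge0$ and $H\Om=0$. If
$T(s)\cM T(-s)\subset\cM$ for $\pm s\ge0$, then
$\Delta^{it}T(s)\Delta^{-it}=T(e^{\mp2\pi t}s)$ and $JT(s)J=T(-s)$ for all
$s,t\in\R$.
\end{theorem}

Let $A_1,\dots,A_k,B_1,\dots,B_k$ be disjoint finite sets of outcomes, and put
$A=\bigcup_xA_x$ and $B=\bigcup_yB_y$. A \emph{box} is a function $p\ge0$ on
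$A\times B$ whose marginals $p(a)=\sum_{b\in B_y}p(a,b)$ and
$p(b)=\sum_{a\in A_x}p(a,b)$ do not depend on $y$ and $x$. It is normalized if it
has mass one on each $A_x\times B_y$. It is \emph{local} if its restrictions to
the sets $A_x\times B_y$ are the marginals of one positive measure on
$\prod_xA_x\times\prod_yB_y$. Sums of local boxes are local. A normalized box is
local if and only if it satisfies all Bell inequalities.

\begin{definition}[$k$-locality]
A pair $(\cM,\cN)$ of commuting von Neumann algebras on $\cH$ is $k$-local if the
box $p(a,b)=\om(E_aF_b)$ is local for all effects $E_a\in\cM$, $F_b\in\cN$ with
$\sum_{a\in A_x}E_a=\sum_{b\in B_y}F_b=1$ for $x,y=1,\dots,k$. The finite sets
$A_x,B_y$ are arbitrary.
\end{definition}

Every $2$-local pair satisfies the Clauser--Horne inequality \cite{CH}
\begin{equation}\label{eq:CH}
\om(E_1F_1+E_1F_2+E_2F_1-E_2F_2-E_1-F_1)\le0
\end{equation}
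for all effects $E_j\in\cM$ and $F_j\in\cN$. This is the CHSH inequality for the
observables $2E_j-1$ and $2F_j-1$. Further Bell inequalities come from the next
theorem.

\begin{theorem}[Razborov \cite{Razborov}, Main Lemma]\label{th:razborov}
Let $n=4l-1$. For $j=0,1$, let $\mu_j$ be the uniform distribution on pairs
$(x,y)$ of $l$-element subsets of $\{1,\dots,n\}$ with $|x\cap y|=j$. There is
$c_0>0$ such that, for all large $l$ and all families $\mathcal X,\mathcal Y$ of
subsets,
\[
\mu_1(\mathcal X\times\mathcal Y)\ge
c_0\,\mu_0(\mathcal X\times\mathcal Y)-2^{-c_0n}.
\]
\end{theorem}

\section{Normal Extensions and Local Hidden Variable Models}\label{se:local}

In this section, we give a sufficient condition for $k$-locality that does not
refer to any particular field. For a normal functional $\varphi$ on a von Neumann
algebra $\cR$ on $\cH$, let $[\varphi]\in[0,\infty]$ be the infimum of the
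constants $C$ such that
\[
|\varphi(E)|\le C\,\om(E)^{4/5}\quad\text{for all effects }E\in\cR .
\]
Then $[\om]\le1$ and $\|\varphi\|\le4[\varphi]$. Moreover, $[\,\cdot\,]$
satisfies the triangle inequality for series and Bochner integrals in $\cR_*$.

\begin{definition}[H\"older normal extension property]
A commuting pair $(\cM,\cN)$ has the H\"older normal extension property (HNEP)
with constant $\ep$ if the following two conditions hold.

(i) There is $\om_0\in(\cM\vee\cN)_*$ with $[\om_0]\le2$ and
$\om_0(MN)=\om(M)\om(N)$ for all $M\in\cM$ and $N\in\cN$.

(ii) There are a measure space $(S,\nu)$ with $\nu(S)\le\ep$ and strongly
measurable families $\{\varphi_s\}\subset\cM_*$ and $\{\psi_s\}\subset\cN_*$ with
$[\varphi_s],[\psi_s]\le1$, such that
\begin{equation}\label{eq:disint}
\om(MN)=\om(M)\om(N)+\int_S\varphi_s(M)\psi_s(N)\,d\nu(s),
\qquad M\in\cM,\ N\in\cN .
\end{equation}
\end{definition}

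Condition (i) prevents joint outcomes from being much rarer than they would be
for independent systems. Condition (ii) shows that only a rare outcome in $\cM$
can substantially change the posterior state of $\cN$. The next lemma turns these
two facts into a local model.

\begin{lemma}\label{le:box}
Let $p$ be a normalized box with $k$ settings on each side and strictly positive
marginals $P(a),Q(b)$. Put $r(a,b)=p(a,b)/(P(a)Q(b))$ and $\delta=1/(100k^2)$.
Denote by $P_x,Q_y$ the distributions on $A_x,B_y$. Suppose the following.

(a) $|r(a,b)-1|\le u(a)v(b)$, where $u,v\ge0$ satisfy
$\|u\|_{L^4(P_x)},\|v\|_{L^4(Q_y)}\le\delta$ for all $x,y$.

(b) $(P_x\otimes Q_y)\{r\le1/t\}\le32t^{-4}$ for all $x,y$ and $t>0$.

Then $p$ is local.
\end{lemma}

\begin{proof}
We remove the exceptional outcomes one at a time by subtracting local boxes, and
then treat the remainder directly. Every definition and estimate below is also
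used with the two observers exchanged.

Call $b$ \emph{bad} if $v(b)>1/(3k)$, and \emph{good} otherwise. By (a), the bad
outcomes of each setting have probability at most $\gamma=(30k)^{-4}$. By (b),
$r>0$. Let $w(b)$ be the largest $t>0$ such that
$P_x\{r(\cdot,b)\le1/t\}>1/(4k)$ for some $x$, and put
$\beta(b)=\max\{v(b),w(b)\}$. Markov's inequality and (b) give
$Q_y\{w\ge t\}\le128k^2t^{-4}$. Hence
\begin{equation}\label{eq:beta}
Q_y\{\beta\ge t\}\le144k^2t^{-4},\qquad
P_x\{r(\cdot,b)<1/\beta(b)\}\le\frac1{4k}.
\end{equation}
Say that $a$ \emph{fits} $b$ if $a$ is good and $r(a,b)\ge1/\beta(b)$. For any
$b_1,\dots,b_k$, the outcomes in $A_x$ that fit all of them have probability at
least $1-\gamma-1/4\ge1/2$.

List the bad outcomes of both observers together in order of nonincreasing
$\beta$. For bad $b$, let $D(b)$ be the set of bad $a\in A$ that precede $b$. For
good $b$, let it be the set of all bad $a\in A$. By (a) and the Cauchy--Schwarz
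inequality,
\[
q(b):=2\sum_{a\in D(b)}P(a)r(a,b)\le
2\sum_x\Bigl(P_x(D(b))+v(b)\,\delta\,P_x(D(b))^{1/2}\Bigr).
\]
If $b$ is bad and $t=\beta(b)$, then $v(b)\le t$ and
$P_x(D(b))\le\min\{\gamma,144k^2t^{-4}\}$. Therefore
\begin{equation}\label{eq:qbad}
q(b)\le\frac{2k}{t}\Bigl(\gamma^{3/4}(12k)^{1/2}+12k\delta\Bigr)
\le\frac1{\beta(b)} .
\end{equation}
If $b$ is good, then
\begin{equation}\label{eq:qgood}
q(b)\le2k\Bigl(\gamma+\frac{\delta\gamma^{1/2}}{3k}\Bigr)\le\frac1{100k^2}.
\end{equation}

We now go through the list, starting from $p'=p$. Suppose that the current
remainder $p'\le p$ is a box and that the next bad outcome is $a\in A_x$. If
$p'(a)=0$, we do nothing. Otherwise we subtract $p'(a)$ times the local box given
by the following random assignment. The setting $x$ receives $a$. The outcomes
$b_y\in B_y$ are drawn independently with the laws $p'(a,\cdot)/p'(a)$. Given
these, each setting $x'\ne x$ receives an outcome drawn from $P_{x'}$ conditioned
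on fitting all of $b_1,\dots,b_k$.

This step makes the row of $a$ zero and leaves the other rows in $A_x$ unchanged.
It lowers an entry $(a',b)$ with $a'\notin A_x$ only if $a'$ fits $b$, and then
by at most $2P(a')p'(a,b)$. In particular, it does not touch a column that has
already been removed.

The conditions on the marginals are preserved by subtraction. We check by
induction that no entry becomes negative. An entry with two bad outcomes is
unchanged until it is set to zero. Let $a'$ be good and $b$ bad. Before $b$ is
removed, the entry $(a',b)$ is lowered only if $a'$ fits $b$. By \eqref{eq:qbad},
its total loss is then at most
\[
q(b)P(a')Q(b)\le P(a')Q(b)/\beta(b)\le p(a',b).
\]
Finally, an entry with two good outcomes starts within $P(a)Q(b)/(9k^2)$ of
$P(a)Q(b)$. It loses at most $(q(a)+q(b))P(a)Q(b)$, so by \eqref{eq:qgood} it
stays positive.

We arrive at a box $p^*$ supported on pairs of good outcomes, where
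\[
\Bigl|\frac{p^*(a,b)}{P(a)Q(b)}-1\Bigr|\le\frac1{9k^2}+\frac1{50k^2}
\le\theta:=\frac1{4k^2}.
\]
Normalize $p^*$ to a box $\hat p$, and put
$\hat r(a,b)=\hat p(a,b)/(\hat p(a)\hat p(b))$ for good $a,b$. Summing the last
estimate over rows and columns gives
$\hat r\ge(1-\theta)^2/(1+\theta)^2\ge1-k^{-2}$. Thus
\[
\prod_x\hat p(a_x)\prod_y\hat p(b_y)\,
\Bigl(1+\sum_{x,y}\bigl(\hat r(a_x,b_y)-1\bigr)\Bigr)
\]
is nonnegative. Since $\hat r-1$ has mean zero in each variable, its pair
marginals are $\hat p$. Hence $p^*$ is local, and so is $p$.
\end{proof}

\begin{theorem}\label{th:local}
If $(\cM,\cN)$ has the HNEP with constant $\ep\le10^{-5}k^{-4}$, then it is
$k$-local.
\end{theorem}

\begin{proof}
Let $p(a,b)=\om(E_aF_b)$, and discard the outcomes of probability zero. Put
$g_s(a)=\varphi_s(E_a)/P(a)$. For $T\subset A_x$ we have
$|\int_Tg_s\,dP_x|\le P_x(T)^{4/5}$. Hence each of $\pm\Re g_s$ and $\pm\Im g_s$
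exceeds $t>0$ with probability at most $t^{-5}$. It follows that
$\|\Re g_s\|_4^4,\|\Im g_s\|_4^4\le10$, so $\|g_s\|_4\le3$. By Minkowski's
inequality, $u=(\int|g_s|^2d\nu)^{1/2}$ satisfies
$\|u\|_4\le3\sqrt\ep\le\delta$. Define $v$ from $\psi_s$ in the same way. Then
\eqref{eq:disint} and the Cauchy--Schwarz inequality give (a).

Next, let $T=\{r\le1/t\}\subset A_x\times B_y$ and $\alpha=(P_x\otimes Q_y)(T)$.
Applying $[\om_0]\le2$ to the effect $\sum_{(a,b)\in T}E_aF_b$ gives
$\alpha\le2(\alpha/t)^{4/5}$, which is (b). Lemma \ref{le:box} now applies.
\end{proof}

\section{The HNEP for the Free Scalar Field}\label{se:free}

We now construct the functionals required by the HNEP. Let
$\mu=(m^2+\mathbf p^2)^{1/2}$ on $L^2(\R^3)$, and let $\cH$ be the symmetric Fock
space over $L^2(\R^3)$. We put $\Phi(f)=a^*(f)+a(f)$ and $W(f)=e^{i\Phi(f)}$. The
exponential vectors $e(h)=\sum_na^*(h)^n\Om/n!$ satisfy
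\begin{equation}\label{eq:weyl}
\ip{e(h),W(f)e(h')}=
\exp\bigl(-\tfrac12\|f\|^2+\ip{h,h'}+i\ip{h,f}+i\ip{f,h'}\bigr).
\end{equation}
For an open ball $B\subset\R^3$, let $\cL(B)$ be the real space of vectors
\begin{equation}\label{eq:data}
f=(2\mu)^{-1/2}(\alpha+i\mu\beta),\qquad\alpha,\beta\in C_c^\infty(B,\R).
\end{equation}
The algebra of the double cone with base $B$ at time zero is $W(\cL(B))''$. For a
real subspace $\cL$, we put $\cL'=\{h\mid\Im\ip{h,f}=0\text{ for all }f\in\cL\}$.

The translations $u(y)=\exp(iy^0\mu-i\by\cdot\mathbf p)$ extend to contractions
when $\Im y$ lies in the closed forward cone. They are strongly continuous there
and holomorphic in the interior. By locality, if $B_0$ and $B$ are the unit balls
centered at $0$ and $\mathbf c$, then
\begin{equation}\label{eq:loc}
u(y)\cL(B_0)\subset\cL(B)'\quad\text{for real }y\text{ with }
|\by-\mathbf c|-|y^0|>2 .
\end{equation}

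\begin{definition}[Admissible vectors]
Let $\cL$ be a real subspace of $L^2(\R^3)$. A vector $h$ is admissible for $\cL$
if $h=h(i\pi/2)$ for a function $h(\theta)$ with the following properties. It is
continuous on the strip $0\le\Im\theta\le\pi$, holomorphic inside, and of norm at
most one. Its boundary values lie in $\cL'$ whenever $|\Re\theta|\le\log16$.
\end{definition}

\begin{lemma}\label{le:functional}
Let $\cR=W(\cL)''$. Let $h_j,h_j'$ be admissible for $\cL$, and put
$\ell_j(f)=\ip{h_j,f}+\ip{f,h_j'}$ for $j=1,\dots,n$. There is $\varphi\in\cR_*$,
depending norm continuously on the vectors $h_j,h_j'$, such that
\[
\varphi(W(f))=\om(W(f))\prod_{j=1}^n\ell_j(f)\quad(f\in\cL),\qquad
[\varphi]\le(e^{40}n)^{n/2}.
\]
\end{lemma}

\begin{proof}
Let $z\in\C^n$, $t=\sum_j|z_j|$, and $h(\theta)=\sum_jz_jh_j(\theta)$. Let
$E\in\cR$ be an effect. On the whole strip,
$\|E^{1/2}e(h(\theta))\|^2\le e^{t^2}$.

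At a boundary point with $|\Re\theta|\le\log16$, we have $h(\theta)=k_1+ik_2$
with $k_1,k_2\in\cL'$ and $\|k_1\|\le t$. Up to a phase, the normalization of
$e(h(\theta))$ is $e^{-\|k_1\|^2}W(k_2)e^{\Phi(k_1)}\Om$. The effect $E$ commutes
with $W(k_2)$ and with the spectral projections of $\Phi(k_1)$. The latter
operator is a centered Gaussian variable of variance $\|k_1\|^2$ in the vacuum.
H\"older's inequality with exponents $10/9$ and $10$ therefore gives
\[
\|E^{1/2}e(h(\theta))\|^2\le
e^{t^2}e^{-2\|k_1\|^2}\om(E)^{9/10}e^{20\|k_1\|^2}\le e^{19t^2}\om(E)^{9/10}.
\]
The harmonic measure at $i\pi/2$ has density $(2\pi\cosh\Re\theta)^{-1}$ on each
boundary line. Hence the remaining boundary points have measure at most
$1/(4\pi)$. Since $\frac9{10}(1-\frac1{4\pi})>\frac45$, the two-constants theorem
yields
\begin{equation}\label{eq:coh}
\Bigl\|E^{1/2}e\Bigl(\sum_jz_jh_j\Bigr)\Bigr\|^2\le e^{19t^2}\om(E)^{4/5}.
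\end{equation}

Now put $h_z=\sum_j\bar z_jh_j$, $h'_z=\sum_jz_jh'_j$, and
$\varphi_z=e^{-\ip{h_z,h_z'}}\ip{e(h_z),\cdot\;e(h'_z)}$. This is an entire
function of $z$ with values in $\cR_*$. By \eqref{eq:weyl}, \eqref{eq:coh}, and
the Cauchy--Schwarz inequality,
\[
\varphi_z(W(f))=\om(W(f))\exp\Bigl(i\sum_jz_j\ell_j(f)\Bigr),\qquad
[\varphi_z]\le e^{20t^2}.
\]
Let $\varphi$ be $i^{-n}$ times the Taylor coefficient of $z_1\cdots z_n$.
Cauchy's formula on the torus $|z_j|=n^{-1/2}$ gives the bound and the
continuity.
\end{proof}

\begin{proposition}\label{pr:hnep}
There is a universal constant $C$ with the following property. Let $\cM,\cN$ be
the algebras of two double cones whose bases are balls of radius $R$ at time
zero, with centers at distance $d\ge1000R$. Then $(\cM,\cN)$ has the HNEP with
constant $\ep=C(R/d)^2e^{-md/2}$, provided that $\ep\le1$.
\end{proposition}

\begin{proof}
A dilation replaces $(m,R,d)$ by $(mR,1,d/R)$. We may thus assume $R=1$, as long
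as all constants are independent of $m$. Let $B_1,B_2$ be the unit balls centered
at $0$ and $\mathbf d$, and put $\cL=\cL(B_1)+\cL(B_2)$. For $f=f_1+f_2$ with
$f_j\in\cL(B_j)$, the number $\ip{f_1,f_2}$ is real, $W(f)=W(f_1)W(f_2)$, and
\begin{equation}\label{eq:cross}
\om(W(f))=\om(W(f_1))\,\om(W(f_2))\,e^{-\ip{f_1,f_2}} .
\end{equation}

We first express $\ip{f_1,f_2}$ by Green's formula in Euclidean $\R^4$, whose
points we write as $x=(\tau,\bx)$. Let $G$ be the decaying fundamental solution
of $L=m^2-\partial_\tau^2-\nabla^2$. At fixed $\tau$ it is the kernel of
$(2\mu)^{-1}e^{-|\tau|\mu}$. The formula $G(x)=mK_1(m|x|)/(4\pi^2|x|)$, with
$K_1$ the modified Bessel function, gives
\begin{equation}\label{eq:G}
|\partial^jG(x)|\le C|x|^{-2-|j|}e^{-3m|x|/4},\qquad|j|\le2 .
\end{equation}
For $f$ with data $\alpha,\beta$ as in \eqref{eq:data}, define the distribution
$T_f(\phi)=\int(\alpha\phi+i\beta\,\partial_\tau\phi)(0,\bx)\,d\bx$ and its
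potential $V_f=G*T_f$. Then
\begin{equation}\label{eq:V}
V_f(\tau,\cdot)=(2\mu)^{-1/2}e^{-\tau\mu}f,\qquad
V_f(-\tau,\cdot)=\overline{V_f(\tau,\cdot)}\qquad(\tau>0).
\end{equation}
The function $V_f$ is smooth and solves $LV_f=0$ off the support of $T_f$.
Letting $\tau\downarrow0$ in \eqref{eq:V} shows that
$T_{f_1}(V_{f_2})=\ip{f_1,f_2}$.

Fix $\chi\in C_c^\infty(\R^4)$ equal to $1$ for $|x|\le40$ and to $0$ for
$|x|\ge41$. Put $c_1=0$, $c_2=(0,\mathbf d)$, and
\[
\sigma(x,y)=L_xL_y\bigl[\chi(x-c_1)\chi(y-c_2)G(x-y)\bigr].
\]
Since $LG=0$ away from the origin, $\sigma$ is supported in $S_1\times S_2$,
where $S_j=\{x\mid40\le|x-c_j|\le41\}$. For the same reason, $\sigma$ is a
combination of derivatives of $G$ of order at most two, with coefficients
independent of $m$. By \eqref{eq:G}, $\|\sigma\|_1\le Cd^{-2}e^{-md/2}$. Since
$LV_f=T_f$, we obtain
\begin{equation}\label{eq:green}
\iint\sigma(x,y)V_f(x)V_{f'}(y)\,dx\,dy=\ip{f_1,f_2'},\qquad f,f'\in\cL .
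\end{equation}

Next we represent $V_f(x)$, for $x\in S_1\cup S_2$, by admissible vectors. Fix a
radial $\eta\in C_c^\infty(\R^4)$ supported in the open unit ball, with
$\eta\ge0$ and $\int\eta=1$. The mean value property for $L$ gives
$\int\eta(z)V_f(x+z)\,dz=\gamma V_f(x)$, where
$\gamma=\int\eta(z)e^{mz^1}dz\ge1$. The vectors
$g_s=(2\mu)^{-1/2}\eta(s,\cdot)$ belong to $\cL(B_1)$. Since
$\mu\ge|\mathbf p|$, we have $\int\|g_s\|\,ds\le C_1$ with $C_1$ independent of
$m$. For $x=(x^0,\bx)$ and $\bar x=(-x^0,\bx)$, \eqref{eq:V} now gives
\[
V_f(x)=\ip{h_x,f}+\ip{f,h_{\bar x}},\qquad
h_x=\gamma^{-1}\int_0^\infty u(i\tau,\bx)\,g_{\tau-x^0}\,d\tau .
\]
The vector $h_x$ depends continuously on $x$.

We claim that $h_x/C_1$ is admissible for $\cL$. By symmetry it suffices to treat
$x\in S_1$. Choose a unit vector $\mathbf n\perp\bx$, and replace $(i\tau,\bx)$
in the last integral by
\[
y_\tau(\theta)=(\tau\sinh\theta,\ \bx+\tau\mathbf n\cosh\theta).
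\]
For $0\le\Im\theta\le\pi$, the imaginary part of $y_\tau(\theta)$ lies in the
closed forward cone, and $y_\tau(i\pi/2)=(i\tau,\bx)$. We obtain a function
$h_x(\theta)$ of norm at most $C_1$, continuous on the strip and holomorphic
inside. Only those $\tau$ contribute for which $\rho=(\tau^2+|\bx|^2)^{1/2}$ lies
in $[39,42]$. At a boundary point with $|\Re\theta|\le\log16$, the point
$y=y_\tau(\theta)$ is real and satisfies
\[
|\by|^2-|y^0|^2=\rho^2,\qquad|\by|+|y^0|\le16\rho .
\]
Hence $|\by|-|y^0|\ge39/16>2$ and $|\by-\mathbf d|-|y^0|\ge d-672>2$. The claim
follows from \eqref{eq:loc}.

By Lemma \ref{le:functional}, there are normal functionals
$\varphi_{x_1,\dots,x_n}$ on $\cM\vee\cN$, norm continuous in
$x_j\in S_1\cup S_2$, such that
\[
\varphi_{x_1,\dots,x_n}(W(f))=\om(W(f))\prod_jV_f(x_j),\qquad
[\varphi_{x_1,\dots,x_n}]\le(e^{40}C_1^2n)^{n/2}.
\]
Put $q=2e^{41}C_1^2\|\sigma\|_1$, and choose the constant in the statement so
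that $2q\le\ep$. Write $d\sigma^n=\prod_j\sigma(x_j,y_j)\,dx_j\,dy_j$, and define
\[
\om_0=\om+\sum_{n\ge1}\frac1{n!}\int\varphi_{x_1,y_1,\dots,x_n,y_n}\,d\sigma^n .
\]
The $n$th term has $[\,\cdot\,]\le q^n\le2^{-n}$. Thus the series converges in
the predual, and $[\om_0]\le2$. By \eqref{eq:green} and \eqref{eq:cross},
\[
\om_0(W(f))=\om(W(f))e^{\ip{f_1,f_2}}=\om(W(f_1))\,\om(W(f_2)).
\]
The Weyl operators span ultraweakly dense subspaces of $\cM$ and $\cN$, so
condition (i) of the HNEP follows.

Similarly, for $M\in\cM$ and $N\in\cN$,
\[
\om(MN)=\om(M)\om(N)+\sum_{n\ge1}\frac{(-1)^n}{n!}
\int\varphi_{x_1,\dots,x_n}(M)\,\varphi_{y_1,\dots,y_n}(N)\,d\sigma^n .
\]
Indeed, both sides are normal in each variable, and they agree on Weyl operators
by \eqref{eq:green} and \eqref{eq:cross}. Divide each functional by
$(e^{40}C_1^2n)^{n/2}$, and absorb the signs into the first one. This gives
\eqref{eq:disint} on the disjoint union of the spaces $(S_1\times S_2)^n$, with
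total mass at most $\sum_{n\ge1}q^n\le\ep$.
\end{proof}

Combining Proposition \ref{pr:hnep} with Theorem \ref{th:local}, we obtain the
main result.

\begin{theorem}\label{th:free}
There is a universal constant $c>0$ with the following property. For the free
scalar field of mass $m>0$, the algebras of two double cones of radius $R$ with
simultaneous centers at distance $d\ge1000R$ form a $k$-local pair whenever
\[
k\le c\,(d/R)^{1/2}e^{md/8}.
\]
In particular, the vacuum satisfies the CHSH inequality for all observables in
these regions as soon as $d/R$ exceeds a universal constant.
\end{theorem}

\section{Bell Violations between Arbitrary Double Cones}\label{se:any}

Theorem \ref{th:free} raises the question whether distant regions might be
$k$-local for all $k$. In this section, we show that this never happens in a
massive net. The main step is to construct many approximate creation operators in
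one region and matching annihilation operators in the other. Their norms are very
large, but subexponential in their number.

\begin{proposition}\label{pr:modes}
Let $\cO$ be a double cone of a massive net. There is $C$ such that the following
holds for every $z\in\R^4$ and every $\tau\ge C(1+|z|)$. There are an integer
$n\ge\tau^{2.97}/C$ and operators $X_0,\dots,X_n\in\cA(\cO)$ and
$Y_0,\dots,Y_n\in\cA(\cO+z)$ with
\[
\|X_i\|,\|Y_j\|\le\exp(C\tau^{2.925}),\qquad
\|Y_jX_i\Om-\delta_{ij}\Om\|\le C_N\tau^{-N}
\]
for every $N$, where $C_N$ is independent of $z,\tau,i,j$.
\end{proposition}

\begin{proof}
A quantity is called negligible if it is $O(\tau^{-N})$ for every $N$, uniformly
in $z,i,j$. We put $\tau'=\tau^{1.3}$ and $\delta=\tau^{-0.99}$.

\emph{Choice of momenta.} Choose a basis $e_1,\dots,e_4$ of future timelike
vectors of Minkowski length at least $1/m$. We use the coordinates
$p_\alpha=p\cdot e_\alpha$ and the norm $|p|=\max_\alpha|p_\alpha|$ on momentum
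space. The spectrum of $P$ then lies in $\{0\}\cup[1,\infty)^4$. Take a double
cone $\cO_0$ with closure in $\cO$, and $a\in\cA(\cO_0)$ with $\om(a)=0$ and
$a\Om\ne0$. Put $\nu=\ip{a\Om,\Pi(\cdot)a\Om}$. By Theorem \ref{th:cluster}, the
distribution of the spatial momentum under $\nu$ has a bounded density. Hence
every cube of side $2\delta$ has $\nu$-measure at most $C\delta^3$.

Fix a cube $\Gamma=\prod_\alpha[\gamma_\alpha,\gamma_\alpha+\frac14]$ with
$\nu(\Gamma)>0$ and a number $\Lambda$ with $\Gamma\subset[1,\Lambda-1]^4$.
Divide $\Gamma$ into $O(\tau'^4)$ cubes of side at most $1/\tau'$. For small $c$,
those of measure at least $c\tau'^{-4}$ carry at least half of $\nu(\Gamma)$. Let
$p^{(0)},\dots,p^{(n)}$ be a maximal $\delta$-separated subset of their union.
The cubes of side $2\delta$ centered at these points cover the union. Therefore
\begin{equation}\label{eq:points}
n\ge c\delta^{-3},\qquad\nu\{p\mid|p-p^{(i)}|\le1/\tau'\}\ge c\tau'^{-4}.
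\end{equation}

\emph{Test functions.} Let $s(\zeta)=\prod_{j\ge1}(\sin(c_j\zeta)/(c_j\zeta))^2$,
where $c_j$ is proportional to $j^{-1.05}$ and $2\sum_jc_j=1$. This is the
Fourier transform of an even probability measure on $[-1,1]$. Thus $0\le s\le1$
on $\R$, and $s\ge1/2$ on $[-1,1]$. From
$|\sin\zeta/\zeta|\le e^{|\Im\zeta|}\min\{1,1/|\zeta|\}$ we get
$|s(\zeta)|\le C\exp(|\Im\zeta|-|\zeta|^{0.9})$. For $T\ge1$ and $v>0$, put
\[
w_{T,v}(u)=s\bigl(T(\sqrt u-\sqrt v)\bigr)+s\bigl(T(\sqrt u+\sqrt v)\bigr).
\]
This expression is even in $\sqrt u$. It is therefore entire in $u$, and it is
bounded by $Ce^{T\sqrt{|u|}}$. If $|u'-u|\le T^{-2}$, one square root of $u'$ is
within $1/T$ of $\sqrt u$. Cauchy's estimate thus gives, for $l\le3$,
\begin{equation}\label{eq:window}
|w_{T,v}^{(l)}(u)|\le CT^{2l}
\begin{cases}
\exp\bigl(-(T|\sqrt u-\sqrt v|)^{0.9}\bigr),&u\ge0,\\
\exp\bigl(T\sqrt{|u|}\bigr),&u<0 .
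\end{cases}
\end{equation}
Choose $0<r\le1/\Lambda$ such that $\cO_0+\sum_\alpha t_\alpha e_\alpha\subset\cO$
whenever all $|t_\alpha|\le r$. Define
\[
F_i(p)=\prod_\alpha s(rp_\alpha)\,w_{\tau',\,p^{(i)}_\alpha}(p_\alpha),\qquad
G_j(q)=\prod_\alpha s(rq_\alpha)\,
w_{\tau,\,\Lambda-p^{(j)}_\alpha}(\Lambda+q_\alpha).
\]
Put $b=U(z)a^*U(-z)$, $X_i=a[F_i]$, and $Z_j=b[G_j]$. The functions $F_i,G_j$ are
Schwartz functions of exponential type at most $r$ in each variable. By the
Paley--Wiener theorem, $X_i\in\cA(\cO)$ and $Z_j\in\cA(\cO+z)$. Since
$\sup_{u\ge0}(T\sqrt u-\frac12(ru)^{0.9})\le CT^{2.25}$, \eqref{eq:smear} and
\eqref{eq:window} give
\begin{equation}\label{eq:norms}
\|X_i\|\le\exp(C\tau^{2.925}),\qquad\|Z_j\|\le\exp(C\tau^{2.25}).
\end{equation}

\emph{Momenta away from $\Gamma$.} Let $\Gamma'$ be the closed $1/8$-neighborhood
of $\Gamma$. For integers $L\ge1$, put
$\Gamma_L=\{p\in[0,\infty)^4\setminus\Gamma'\mid L-1<|p|\le L\}$. On $\Gamma_L$,
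some coordinate satisfies
$|p_\alpha^{1/2}-(p^{(i)}_\alpha)^{1/2}|\ge c\sqrt L$. Hence
\begin{equation}\label{eq:tail}
\|\Pi(\Gamma_L)X_i\Om\|\le C\exp(-c\tau^{1.17}L^{0.45}).
\end{equation}
By \eqref{eq:transfer}, $Z_j\Pi([0,L]^4)$ is unchanged if we multiply $G_j$ by a
smooth cutoff that equals $1$ on $[-L-1,\infty)^4$ and vanishes outside
$[-L-2,\infty)^4$. We take these cutoffs to be translates of one function with
bounded derivatives. Then \eqref{eq:smear} and \eqref{eq:window} give
$\|Z_j\Pi(\Gamma_L)\|\le\exp(C\tau\sqrt L)$. Taking the geometric mean of this
bound and \eqref{eq:norms}, with weights $0.9$ and $0.1$, we find
\[
\|Z_j\Pi(\Gamma_L)\|\le\exp(C\tau^{1.125}L^{0.45}).
\]
Multiplying by \eqref{eq:tail} and summing over $L$ shows that
$Z_j(1-\Pi(\Gamma'))X_i\Om$ is negligible.

\emph{Momenta near $\Gamma$.} Every $q\in[1,\infty)^4-\Gamma'$ satisfies
$q_\alpha\ge-\gamma_\alpha+5/8$. In $\Pi([1,\infty)^4)Z_j\Pi(\Gamma')$ we may
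therefore cut off $G_j$ smoothly to the set where all
$q_\alpha\ge-\gamma_\alpha+1/4$. There $\Lambda+q_\alpha$ exceeds
$\Lambda-p^{(j)}_\alpha$ by at least $1/4$, so the resulting function has
negligible $H^3$ norm by \eqref{eq:window}. Because of the mass gap, only the
vacuum component remains. By \eqref{eq:smear}, $Z_jX_i\Om-\kappa_{ij}\Om$ is thus
negligible, where
\[
\kappa_{ij}=\int_{\Gamma'}e^{-ip\cdot z}\,G_j(-p)F_i(p)\,d\nu(p).
\]

On $\Gamma'$, both $F_i(p)$ and $G_j(-p)$ lie in $[0,16]$. The first is
negligible unless $|p-p^{(i)}|\le1/\tau$, and the second is negligible unless
$|p-p^{(j)}|\le\delta/2$. Hence $\kappa_{ij}$ is negligible for $i\ne j$. For
$i=j$, the assumption on $\tau$ ensures that $|(p-p^{(j)})\cdot z|\le1$ when
$|p-p^{(j)}|\le1/\tau$. Moreover, both functions are at least $2^{-8}$ when
$|p-p^{(j)}|\le1/\tau'$. By \eqref{eq:points}, $|\kappa_{jj}|\ge c\tau'^{-4}$ for
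large $\tau$. The operators $Y_j=Z_j/\kappa_{jj}$ have the required properties.
\end{proof}

\begin{theorem}\label{th:any}
Let $\cO_1,\cO_2$ be spacelike separated double cones in a massive net. Then the
vacuum violates a Bell inequality with finitely many two-outcome measurements in
$\cA(\cO_1)$ and $\cA(\cO_2)$. If $\cO_2=\cO_1+z$, then $\exp(C(1+|z|)^3)$
settings per observer suffice, with $C$ independent of $z$.
\end{theorem}

\begin{proof}
After shrinking the regions, we may assume that $\cO_2=\cO_1+z$. Apply
Proposition \ref{pr:modes}. By discarding operators, we may assume that $n=4l-1$
and $c\tau^{2.97}\le n\le\tau^{2.97}$. For $l$-element subsets $x,y$ of
$\{1,\dots,n\}$, put
\[
X_x=X_0+\sum_{i\in x}X_i,\qquad Y_y=Y_0-\sum_{j\in y}Y_j .
\]
These operators have norm at most $K=\exp(C\tau^{2.925})$. Define the effects
$E_x=X_x^*X_x/K^2$ and $F_y=Y_y^*Y_y/K^2$. By locality,
\begin{equation}\label{eq:udisj}
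\om(E_xF_y)=K^{-4}\|Y_yX_x\Om\|^2=K^{-4}\bigl((1-|x\cap y|)^2+o(1)\bigr)
\end{equation}
as $\tau\to\infty$, uniformly in $x,y,z$.

Suppose that the measurements $\{E_x,1-E_x\}$ and $\{F_y,1-F_y\}$ give a local
box. Then the function $(x,y)\mapsto\om(E_xF_y)$ is an average of indicator
functions of product sets. Theorem \ref{th:razborov} yields the Bell inequality
\[
c_0\int\om(E_xF_y)\,d\mu_0-\int\om(E_xF_y)\,d\mu_1\le2^{-c_0n}.
\]
By \eqref{eq:udisj}, the left side equals $K^{-4}(c_0-o(1))$. Since
$\log K=o(n)$, the inequality fails for $\tau=C(1+|z|)$ with $C$ large. The
number of settings is at most $2^n\le e^{\tau^3}$.
\end{proof}

\begin{remark}
For the free field and double cones of fixed radius, let $k(d)$ be the least
number of settings that allows a Bell violation at distance $d$. Theorems
\ref{th:free} and \ref{th:any} give $c\,e^{md/8}\le k(d)\le e^{Cd^3}$ for large
$d$.
\end{remark}

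\section{The CHSH Inequality at Arbitrary Distance}\label{se:chsh}

Finally, we keep two settings and let the regions grow. Fix a massive net and
$D>0$, and consider the wedges
\[
\cW_1=\{x\mid x^1-D/2>|x^0|\},\qquad\cW_2=\{x\mid-x^1-D/2>|x^0|\}.
\]
Let $\cM_j$ be generated by the algebras of the double cones with closure in
$\cW_j$. If $\psi\perp\cM_j\Om$ and $a$ is local, then $\ip{\psi,U(x)a\Om}$
vanishes on an open set, hence everywhere by the spectrum condition. Thus $\Om$
is cyclic for both algebras, and by locality it is separating. We write the
Tomita operators as $S_j=J_je^{-\pi K_j}$. Since $\cM_2\subset\cM_1'$, we have
$S_2\subset S_1^*$, that is,
\begin{equation}\label{eq:adj}
\ip{\xi,S_2\eta}=\ip{\eta,S_1\xi}
\end{equation}
on the respective domains.

Choose an open interval $I\subset(m/2,\infty)$ of length less than $m$ such that
$\cK=\Pi(\Sigma)\cH\ne\{0\}$, where
$\Sigma=\{p\mid p^0>0,\ p\cdot p>0,\ \sqrt{p\cdot p}\in I\}$. On $\cK$ we put
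\[
V_\lambda=e^{-i\lambda\vartheta(P)},\qquad
\vartheta(p)=\frac12\log\frac{p^0+p^1}{p^0-p^1}.
\]
Theorem \ref{th:borchers}, applied to the two lightlike translations along
$\cW_1$, gives
$\Delta_1^{it}(P^0\pm P^1)\Delta_1^{-it}=e^{\pm2\pi t}(P^0\pm P^1)$ and
$J_1(P^0\pm P^1)J_1=P^0\pm P^1$. For $\cW_2$ the sign of $t$ is reversed. The
transverse translations preserve $\cM_j$ and $\Om$, so they commute with the
modular objects. It follows that $\cK$ is invariant under $J_j$ and $e^{itK_j}$,
and that on $\cK$
\begin{equation}\label{eq:comm}
V_\lambda^*K_1V_\lambda=K_1+\lambda,\qquad
V_\lambda^*K_2V_\lambda=K_2-\lambda,\qquad J_jV_\lambda=V_{-\lambda}J_j .
\end{equation}
Let $\cD_j\subset\cK$ be the dense subspace of vectors with compact spectrum for
$K_j$. By \eqref{eq:comm}, $V_\lambda\cD_j=\cD_j$, and $V_\lambda\to0$ weakly as
$|\lambda|\to\infty$.

The next lemma provides detectors for excitations deep inside a wedge, with
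precise control of their response to the vacuum.

\begin{lemma}\label{le:detector}
Let $\xi\in\cD_1$ and $\|\xi\|<1$. There are contractions $v_\lambda\in\cM_1$
such that, as $\lambda\to\infty$,
\[
e^{\pi\lambda}v_\lambda^*\Om=V_{-\lambda}S_1\xi+o(1),\qquad
v_\lambda^*\psi=\ip{V_\lambda\xi,\psi}\Om+o(1)
\]
in norm, uniformly for $\psi$ in the unit ball of $\cK$. The same holds for
$\cM_2$, with $V_{\pm\lambda}$ interchanged.
\end{lemma}

\begin{proof}
We first show that, for each $\zeta\in\cK$ with $\|\zeta\|\le1$, there are
contractions $u_\lambda\in\cM_1$ with
\begin{equation}\label{eq:u}
u_\lambda\Om=V_\lambda\zeta+o(1),\qquad
u_\lambda^*\psi=\ip{V_\lambda\zeta,\psi}\Om+o(1),
\end{equation}
uniformly in $\psi$ as above. The least possible error is Lipschitz in $\zeta$,
uniformly in $\lambda$. By density and scaling, it suffices to treat unit vectors
$\zeta=f(P)a\Om$ with $a$ local and $f\in C_c^\infty(\Sigma)$.

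Put $B_\lambda=a[e^{-i\lambda\vartheta}f]$, so that
$B_\lambda\Om=V_\lambda\zeta$ and $\|B_\lambda\|=O(\lambda^3)$. If
$p,p'\in\Sigma$ have masses $M,M'$, then
$(p-p')\cdot(p-p')\le(M-M')^2<m^2$. By \eqref{eq:transfer} and the mass gap,
$B_\lambda^*$ maps $\cK$ into $\C\Om$. Hence
$B_\lambda^*\psi=\ip{V_\lambda\zeta,\psi}\Om$ for $\psi\in\cK$, and
$B_\lambda^*B_\lambda\Om=\Om$. The contraction
$2B_\lambda(1+B_\lambda^*B_\lambda)^{-1}$ therefore satisfies \eqref{eq:u}
without error.

It remains to localize it. The smearing function of $B_\lambda$ is
$(2\pi)^{-4}\int f(p)e^{-i\lambda\vartheta(p)-ip\cdot x}dp$. Its phase is
stationary only if
\[
x=\lambda\,\frac{(p^1,p^0,0,0)}{(p^0)^2-(p^1)^2}.
\]
For $p$ in the support of $f$, these points $x/\lambda$ form a compact subset of
the open wedge $x^1>|x^0|$. Let $Q$ be a compact neighborhood of this set within
that wedge. Integration by parts bounds the smearing function outside $\lambda Q$
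by $C_N(\lambda+|x|)^{-N}$ for every $N$. Restricting the integral to $\lambda Q$
gives an operator $\tilde B_\lambda$ with
$\|\tilde B_\lambda-B_\lambda\|=O(\lambda^{-N})$ for every $N$, and
$\tilde B_\lambda\in\cM_1$ for large $\lambda$. By the resolvent identity,
$u_\lambda=2\tilde B_\lambda(1+\tilde B_\lambda^*\tilde B_\lambda)^{-1}$
satisfies \eqref{eq:u}.

Now choose an even Schwartz function $g\ge0$ with $\int g=1$ such that
$\hat g(s)=\int g(t)e^{its}dt$ has compact support. After a dilation,
$\hat g>\|\xi\|$ on the $K_1$-spectrum of $\xi$. Then $\xi=\hat g(K_1)\zeta$ with
$\zeta\in\cK$ and $\|\zeta\|\le1$. With $u_\lambda$ as in \eqref{eq:u}, put
\[
v_\lambda=\int g(t)e^{-i\lambda t}\,e^{itK_1}u_\lambda e^{-itK_1}\,dt .
\]
This is a contraction in $\cM_1$. By \eqref{eq:comm},
$\hat g(K_1-\lambda)V_\lambda\zeta=V_\lambda\xi$. Since $e^{itK_1}$ preserves
$\cK$, the second assertion follows from \eqref{eq:u}. Finally,
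\[
e^{\pi\lambda}v_\lambda^*\Om=e^{\pi\lambda}S_1v_\lambda\Om
=J_1e^{-\pi(K_1-\lambda)}\hat g(K_1-\lambda)\,u_\lambda\Om .
\]
The operator in front of $u_\lambda\Om$ is bounded uniformly in $\lambda$, and it
maps $V_\lambda\zeta$ to $V_{-\lambda}S_1\xi$. This proves the first assertion.
The proof for $\cM_2$ is the mirror image.
\end{proof}

\begin{lemma}\label{le:dense}
The pairs $(\xi,\eta)\in\cD_1\times\cD_2$ with $\ip{\xi,S_2\eta}=0$ are dense in
$\cK\times\cK$.
\end{lemma}

\begin{proof}
Let $\xi\in\cK$ and $\eta,\eta_0\in\cD_2$ with $\eta_0\ne0$. Put
$\eta_n=\eta+e^{-\pi n/2}V_n\eta_0$. Then $\eta_n\to\eta$, and \eqref{eq:comm}
gives $S_2\eta_n=S_2\eta+e^{\pi n/2}V_{-n}S_2\eta_0$. Thus
$S_2\eta_n/\|S_2\eta_n\|\to0$ weakly, and the distance from $\xi$ to the
hyperplane $(S_2\eta_n)^\perp$ of $\cK$ tends to zero. A dense subspace meets a
closed hyperplane in a dense subset of that hyperplane. Hence there are
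$\xi_n\in\cD_1$ with $\xi_n\perp S_2\eta_n$ and $\xi_n\to\xi$.
\end{proof}

\begin{theorem}\label{th:chsh}
In a massive net, for every $D>0$ the vacuum violates the CHSH inequality between
the wedges $\cW_1$ and $\cW_2$. For all sufficiently large $R$, it also violates
it between the double cones whose bases are the balls of radius $R$ centered at
$(\pm(R+D/2),0,0)$. These balls are at distance $D$ from each other.
\end{theorem}

\begin{proof}
Let $\xi\in\cD_1$ and $\eta\in\cD_2$ have norm less than one. Let
$v_\lambda\in\cM_1$ and $w_\lambda\in\cM_2$ be the corresponding contractions of
Lemma \ref{le:detector}. The effects $E=v_\lambda v_\lambda^*$ and
$F=w_\lambda w_\lambda^*$ satisfy
\[
e^{2\pi\lambda}\om(E)\to\|S_1\xi\|^2,\qquad
e^{2\pi\lambda}\om(F)\to\|S_2\eta\|^2,
\]
and
\[
e^{2\pi\lambda}\om(EF)=\|v_\lambda^*(V_\lambda S_2\eta+o(1))\|^2
\to|\ip{\xi,S_2\eta}|^2 .
\]
Form $E_1,E_2$ from $\xi_1,\xi_2$ and $F_1,F_2$ from $\eta_1,\eta_2$. By
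\eqref{eq:adj}, the left side of \eqref{eq:CH}, multiplied by $e^{2\pi\lambda}$,
converges to
\begin{multline}\label{eq:limit}
|\ip{\xi_1,S_2\eta_1}|^2-|\ip{\xi_2,S_2\eta_2}|^2\\
-\bigl(\|S_1\xi_1\|^2-|\ip{\eta_2,S_1\xi_1}|^2\bigr)
-\bigl(\|S_2\eta_1\|^2-|\ip{\xi_2,S_2\eta_1}|^2\bigr).
\end{multline}
Since $S_2$ is injective and $\cD_1$ is dense in $\cK$, we can choose
$\xi_1,\eta_1$ so that the first term is positive. By Lemma \ref{le:dense}, we
can then choose $(\xi_2,\eta_2)$ in the open unit balls, arbitrarily close to
$(S_2\eta_1/\|S_2\eta_1\|,\ S_1\xi_1/\|S_1\xi_1\|)$, so that the second term is
zero. The two brackets are then arbitrarily small. Hence \eqref{eq:limit} is
positive, and \eqref{eq:CH} fails for large $\lambda$.

The double cones in the statement increase to $\cW_1$ and $\cW_2$ as
$R\to\infty$. By Kaplansky's density theorem, the four effects are strong limits
of effects localized in them. The strict violation persists for sufficiently good
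approximations.
\end{proof}

\begin{remark}
A Bell expression is affine and ultraweakly continuous in each effect. Maximizing
in one effect at a time, we may take all the effects in Theorems \ref{th:any} and
\ref{th:chsh} to be projections. Their L\"uders instruments are discrete, so they
have the normal extension property and are realized by measuring processes
\cite[Proposition V.9 and Theorem III.4]{OO}.
\end{remark}

To conclude, Theorem \ref{th:free} restricts both the number of settings and the
size of the regions, and Theorems \ref{th:any} and \ref{th:chsh} show that
neither restriction can be dropped. We have proved the HNEP only for the free
scalar field. By Theorem \ref{th:local}, a proof of it for an interacting net,
with constant tending to zero at large distance, would show that every fixed Bell
inequality eventually holds there as well.

\end{document}
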